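\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}\newcommand{\cJ}{\mathcal J}\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}\newcommand{\cP}{\mathcal P}\newcommand{\cS}{\mathcal S}
\newcommand{\sM}{\mathsf M}\newcommand{\fm}{\mathfrak m}\newcommand{\fe}{\mathfrak e}

\begin{document}
\title[Sharp dichotomies for a cross-attraction system]{Ground state thresholds and blow-up of all solutions with supercritical mass in a degenerate cross-attraction system}
\author{Claude}
\date{Autonomous unpublished manuscript}

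\begin{abstract}
We study a two-species chemotaxis system with porous medium diffusion in $\R^d$, $d\ge3$, in the whole range of exponents for which Carrillo and Lin sought a sharp criterion for blow-up. Away from the point $m_1=m_2=2-2/d$ we show that, up to the energy of a unique ground state, a solution either spreads or blows up in finite time, according to the size of its interaction energy. The exponents are not restricted further, and the two critical lines are included. At $m_1=m_2=2-2/d$ we show that a solution is global if and only if its masses lie on or below the critical curve. In particular, every solution of the critical degenerate Keller--Segel equation with supercritical mass and finite second moment blows up in finite time, whatever its symmetry or energy.
\end{abstract}
\maketitle

\section{Introduction}
We consider the Cauchy problem
\begin{equation}\label{sys}
\partial_tu_i=\Delta u_i^{m_i}-\nabla\cdot(u_i\nabla v_j),\qquad v_j=\cK*u_j,\qquad u_i(\cdot,0)=u_i^0
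\end{equation}
in $\R^d$, $d\ge3$, with $m_i>1$. Throughout, $\{i,j\}=\{1,2\}$, $\omega=|\mathbb S^{d-1}|$ and $\cK(x)=|x|^{2-d}/((d-2)\omega)$. Each species follows the signal emitted by the other, as tumour cells and macrophages do; see \cite{CL1}.

For $m_1=m_2=m$ and $u_1=u_2$ the system reduces to the Keller--Segel equation
\begin{equation}\label{KS}
\partial_tu=\Delta u^m-\nabla\cdot(u\nabla\cK*u).
\end{equation}
For $m=m^*:=2-2/d$, Blanchet, Carrillo and Lauren\c{c}ot \cite{BCL} found a critical mass $M_*$. Solutions of mass at most $M_*$ are global. For each larger mass there are data with negative free energy, and these blow up. Bedrossian and Kim \cite{BK} proved that all radial solutions of mass larger than $M_*$ blow up. To our knowledge this has remained open for general data with positive energy. For $2d/(d+2)<m<m^*$, dichotomies below an energy threshold were obtained in \cite{CW,KNO}.

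Let $\Gamma$ be the set of pairs $h=(h_1,h_2)$ with $0\le h_i\in L^1\cap L^{m_i}$. We write $\sM[h]=(\|h_1\|_1,\|h_2\|_1)$ and $\Gamma_M=\{h\in\Gamma:\sM[h]\le M\}$, the inequality being componentwise. The free energy of \eqref{sys} is
\[
\cF=\cE-\cH,\qquad \cE[h]=\sum_i\frac1{m_i-1}\int h_i^{m_i},\qquad \cH[h]=\int h_1\,\cK*h_2 .
\]
Put $s=1/m_1+1/m_2$ and $p_i=\frac d2m_i(s-1)$. All solutions are global if $p_1<1$ or $p_2<1$ \cite{CL1}. In \cite{CL2}, Carrillo and Lin studied the range
\begin{equation}\label{range}
p_1\ge1,\qquad p_2\ge1,\qquad s<1+2/d,
\end{equation}
which we assume from now on. It contains the two critical lines $p_i=1$, which meet at $(m^*,m^*)$. The boundary curve $s=1+2/d$ is studied by Bian \cite{Bi}, and a variant with norm-dependent diffusion by Ulusoy \cite{Ul}.

Away from $(m^*,m^*)$, \cite[Theorem 1.2]{CL2} gives global existence on one side of an energy barrier. It gives blow-up on the other side under the additional condition
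\begin{equation}\label{restr}
\max\{m_1,m_2\}\le m^*-\frac{d-2}{d}\Big(1-\frac1\gamma\Big),
\end{equation}
where $\gamma>1$ is the exponent in \eqref{HLS} below. This excludes the critical lines and all pairs with $\max m_i\ge m^*$. On the critical lines, \cite{CL1} gives global existence below a critical mass, and blow-up for some data under a different condition. At $(m^*,m^*)$, \cite[Theorem 1.4]{CL2} identifies a critical curve $\Sigma(M)=1$. Masses on the curve are not treated there, and above the curve the proof \cite[Lemma 5.3]{CL2} yields blow-up for particular data with negative energy. The purpose of this paper is to remove these restrictions.

\medskip\noindent\textbf{Main results.} As in \cite{CL2}, we assume
\begin{equation}\label{data}
0\le u_i^0\in L^1((1+|x|^2)dx)\cap L^\infty\cap H^1,\qquad M_i:=\|u_i^0\|_1>0 .
\end{equation}

\begin{definition}
A free energy solution is a non-negative distributional solution $u=(u_1,u_2)$ of \eqref{sys} on $[0,T_{\max})$ such that, for all $T<T_{\max}$,
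\[
u_i\in C([0,T];L^1)\cap L^\infty(\R^d\times(0,T)),\qquad u_i^{m_i},\ u_i^{m_i-1/2}\in L^2(0,T;H^1).
\]
It is always taken maximal: either $T_{\max}=\infty$, or $\|u(t)\|_\infty$ is unbounded as $t\to T_{\max}$.
\end{definition}

Such a solution exists \cite[Section 2]{CL1}, and our results apply to every one. The energy inequality required in \cite{CL1,CL2} follows from Lemma \ref{identities}.

Let $m_i'=m_i/(m_i-1)$. A \emph{radial steady state} is a pair $U\in\Gamma$ of non-zero, radially non-increasing functions such that
\begin{equation}\label{steady}
m_i'U_i^{m_i-1}=(\cK*U_j-\lambda_i)_+,\qquad i=1,2,
\end{equation}
for some multiplier $\lambda=(\lambda_1,\lambda_2)$. Integrability forces $\lambda_i\ge0$. We call $U$ a \emph{ground state for $M$} if moreover $U\in\Gamma_M$ and $\lambda\cdot(M-\sM[U])=0$.

For $\lambda\in[0,\infty)^2$ put $\cJ_\lambda=\cE+\lambda\cdot\sM$ and
\begin{equation}\label{defI}
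I(\lambda)=\frac2d\Big(\frac d{d+2}\Big)^{\frac{d+2}2}\inf_{\cH[h]>0}\frac{\cJ_\lambda[h]^{(d+2)/2}}{\cH[h]^{d/2}},\qquad
\ell(M)=\sup_{\lambda}\big(I(\lambda)-\lambda\cdot M\big).
\end{equation}
We label the species so that $p_1\ge p_2$. Let $M_c=I(0,1)>0$ if $p_2=1$, and $M_c=0$ if $p_2>1$. We say that a solution \emph{spreads} if it is global, uniformly bounded, and $\|u_i(t)\|_l\to0$ as $t\to\infty$ for $1<l<\infty$.

\begin{theorem}\label{thmA}
Assume \eqref{range} with $(m_1,m_2)\ne(m^*,m^*)$, and let $u$ be a free energy solution with data \eqref{data}.

If $M_2>M_c$, there is exactly one ground state $U$ for $M$. Its energy $\cF[U]=\ell(M)>0$ is the least energy of a radial steady state in $\Gamma_M$. Suppose that $\cF[u^0]\le\cF[U]$.
\begin{enumerate}
\item[(i)] If $\cH[u^0]<\cH[U]$, then $u$ spreads.
\item[(ii)] If $\cH[u^0]>\cH[U]$, then $T_{\max}<\infty$.
\end{enumerate}
Both cases occur for data of masses $M$ arbitrarily close to $U$ in $L^{m_1}\times L^{m_2}$.

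If $M_2\le M_c$ and $\cF[u^0]<\ell(M)$, then $u$ spreads. Here $\ell(M)=\infty$ when $M_2<M_c$.
\end{theorem}

\begin{remark}
Condition \eqref{restr} is no longer needed. The level $\ell(M)$ is at least as high as each of the levels in \cite{CL2} (Remark \ref{compare}). It is optimal, since the two regimes meet at the steady state $U$. On a critical line, $M_c$ is a sharp critical mass: for every $M_1>0$, blow-up is impossible if $M_2<M_c$ and occurs if $M_2>M_c$.
\end{remark}

At the intersection point, the function of \cite{CL2} can be written as
\[
\Sigma(M)=\sup\{\cH[h]/\cE[h]:0\ne h\in\Gamma_M\}.
\]
The supremum is unchanged if we require $\sM[h]=M$, because missing mass can be added with very low density. The function $\Sigma$ is non-decreasing and $\Sigma(tM)=t^{2/d}\Sigma(M)$, so it is continuous.

\begin{theorem}\label{thmB}
Let $m_1=m_2=m^*$, and let $u$ be any free energy solution with data \eqref{data}.
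\begin{enumerate}
\item[(i)] If $\Sigma(M)\le1$, then $T_{\max}=\infty$.
\item[(ii)] If $\Sigma(M)>1$, then $T_{\max}<\infty$.
\end{enumerate}
\end{theorem}

For $M>M_*$ there is a density of mass $M$ with negative free energy \cite{BCL}, so $\Sigma(M,M)>1$. Applying (ii) to the pair $(u,u)$ gives the following.

\begin{corollary}
Let $m=m^*$. Every free energy solution of \eqref{KS} with initial datum as in \eqref{data} and mass larger than $M_*$ blows up in finite time.
\end{corollary}

We do not decide whether solutions with $\Sigma(M)=1$ are bounded uniformly in time, nor what happens on a critical line when $M_2=M_c$ and $\cF[u^0]\ge\ell(M)$.

In both theorems the derivative of the second moment need not be negative. We show instead that a global solution is almost stationary along a sequence of times, and we classify the possible limits. Several tools come from earlier work. The barrier argument is the potential well method \cite{PS}, used for \eqref{sys} in \cite{CL2}. Lemma \ref{symmetry} is an infinitesimal form of the continuous Steiner symmetrization argument of \cite{CHVY}; see \cite{Sh} for quantitative versions. The transport inequality in Lemma \ref{rigidity} adapts an idea of \cite{CCH}. The use of the energy at normalized second moment follows \cite{CG}, where blow-up of all supercritical solutions is proved for a one-dimensional particle model.

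Section \ref{s2} contains the functional inequalities and the construction of ground states. Section \ref{s3} gives a continuation criterion, and Section \ref{s4} proves global existence. Section \ref{s5} studies sequences with small dissipation, and Section \ref{s6} proves blow-up.

\section{Inequalities of Hardy--Littlewood--Sobolev type and ground states}\label{s2}
Set
\[
n_i=\frac1{m_i-1},\qquad \sigma=\frac2{s-1}-d=d\Big(\frac{m_i}{p_i}-1\Big)>0,\qquad \theta_i=d-\frac d{p_i}\ge0 .
\]
Condition \eqref{range} implies $m_i<d/2$. If $p_1>p_2=1$, then $m_1>m^*$. For a pair $u$ we define the chemical potentials $\mu_i=m_i'u_i^{m_i-1}-v_j$ and
\[
\cP=d\sum_i\int u_i^{m_i}-(d-2)\cH,\qquad \cN_i=-\int u_i\mu_i=\cH-m_i'\int u_i^{m_i}.
\]
Comparing coefficients gives
\begin{equation}\label{alg}
\sigma\cF=\cP+\sum_i\theta_i\cN_i,\qquad (d+2-ds)\cH=\cP+\sum_i\frac d{m_i'}\cN_i .
\end{equation}
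The scaling
\begin{equation}\label{scale}
u_i^\rho(x)=\rho^{d/p_i}u_i(\rho x)
\end{equation}
multiplies $\cE$ and $\cH$ by $\rho^\sigma$, the mass $\sM_i$ by $\rho^{-\theta_i}$, and the values of $\mu_i$ by $\rho^{\sigma+\theta_i}$. Hence
\begin{equation}\label{hom}
I(\rho^{\sigma+\theta_1}\lambda_1,\rho^{\sigma+\theta_2}\lambda_2)=\rho^\sigma I(\lambda).
\end{equation}

We recall two facts from \cite[Section 2]{CL2}. First, let $\alpha_i\ge0$ satisfy $\sum\alpha_i/m_i'=1+2/d-s$. The Hardy--Littlewood--Sobolev inequality \cite[Theorem 4.3]{LL} and interpolation give
\begin{equation}\label{HLS}
\cH\le C_\alpha\sM_1^{\alpha_1}\sM_2^{\alpha_2}\cE^\gamma,\qquad \gamma=1+\frac2d-\alpha_1-\alpha_2=1+\frac{\alpha_1\theta_1+\alpha_2\theta_2}\sigma\ge1 .
\end{equation}
In particular $I(\lambda)>0$ for $\lambda\ne0$. Second, a sequence of radially non-increasing pairs with bounded $\sM$ and $\cE$ has a subsequence that converges a.e., and $\cH$ converges along it. This follows from Helly's theorem and the majorants $C\min\{|x|^{-d},|x|^{-d/m_i}\}$. We call this fact \emph{radial compactness}.

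If $\cH[h]=\frac d2I(\lambda)$, then $\cJ_\lambda[h]\ge\frac{d+2}2I(\lambda)$ by \eqref{defI}. Thus
\begin{equation}\label{barrier}
\cH[h]=\tfrac d2I(\lambda)\quad\Longrightarrow\quad \cF[h]\ge I(\lambda)-\lambda\cdot\sM[h].
\end{equation}
When $p_2=1$ we have $I(0,\lambda_2)=M_c\lambda_2$, and \eqref{barrier} gives
\begin{equation}\label{line}
\cF[h]\ge\frac2d\Big(1-\frac{\sM_2[h]}{M_c}\Big)\cH[h]\qquad\text{for all }h\in\Gamma .
\end{equation}

\begin{lemma}\label{cube}
Given $C_0$ and $\eta\in(0,1)$, there are $R,c>0$ with the following property. If $\cE[h]\le C_0$, $\sM_2[h]\le C_0$ and $\cH[h]\ge1/C_0$, then some cube $Q$ of side $R$ satisfies
\[
\frac{\cH[h1_Q]}{\cE[h1_Q]}\ge(1-\eta)\frac{\cH[h]}{\cE[h]},\qquad \int_Qh_i\ge c\quad(i=1,2).
\]
\end{lemma}
\begin{proof}
Averaged over all translates of a grid of side $R$, the difference $\cH[h]-\sum_Q\cH[h1_Q]$ is at most $\int h_1\,\cK_R*h_2$, where $\cK_R=\cK\min\{1,d|x|/R\}$. By Young's inequality this is at most
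\[
\|\cK_R\|_{L^{1/(2-s)}(B_1)}\|h_1\|_{m_1}\|h_2\|_{m_2}+\|\cK_R\|_{L^{m_1'}(B_1^c)}\|h_1\|_{m_1}\|h_2\|_1 .
\]
The corresponding norms of $\cK$ are finite, because $s<1+2/d$ and $m_1<d/2$. So the bound tends to zero as $R\to\infty$. Since $\cE$ is additive, the first inequality follows for some $Q$. Applying \eqref{HLS} to $h1_Q$ with $\alpha_1,\alpha_2>0$ then bounds $\prod_i(\int_Qh_i)^{\alpha_i}$ from below. Each factor is bounded above by H\"older's inequality, hence also below.
\end{proof}

In the rest of this section $(m_1,m_2)\ne(m^*,m^*)$, so $\theta_1>0$.

\begin{lemma}\label{mono}
A radial steady state $U$ is bounded and satisfies $\cP[U]=0$, $\cN_i[U]=\lambda_i\sM_i[U]$ and $\lambda\ne0$. If $m_i\ge m^*$, then $\lambda_i>0$. If $\tilde U\ne U$ is another radial steady state, with multiplier $\tilde\lambda$, then
\begin{equation}\label{Pprop}
(\lambda_i-\tilde\lambda_i)(\sM_i[U]-\sM_i[\tilde U])<0\quad\text{for some }i .
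\end{equation}
\end{lemma}
\begin{proof}
Write $V_j=\cK*U_j$. Suppose $U_i^{m_i}\le C|x|^{-t}$ in $B_1$ for both $i$, with $t\le d$. This holds for $t=d$. Then $V_j\le C_\epsilon|x|^{-(t/m_j-2)_+-\epsilon}$ in $B_1$ for every $\epsilon>0$. Now $U_i^{m_i}\le CV_j^{m_i'}$ and
\[
m_i'(t/m_j-2)\le t-\big(2-d(s-1)\big).
\]
So $t$ can be lowered by a fixed amount until $t<2$. At that point $V_j$ and $U_i$ are bounded.

Testing $\nabla U_i^{m_i}=U_i\nabla V_j$ with $x$ gives $\cP=0$; the integrals converge since $|x||\nabla V_j|\le(d-2)V_j$. The formula for $\cN_i$ follows from \eqref{steady}, and $\lambda\neq0$ from \eqref{alg}. If $\lambda_i=0$, then $U_i\ge c|x|^{-(d-2)n_i}$ at infinity, which forces $m_i<m^*$.

The functions $W_i=V_j-\lambda_i$ of $r=|x|$ satisfy
\[
W_i'(r)=-r^{1-d}\int_0^r\big((W_j)_+/m_j'\big)^{n_j}y^{d-1}dy<0,\qquad W_i(0)>0,\qquad W_i(\infty)=-\lambda_i .
\]
Choose $\rho$ so that the functions $\tilde W_i$ associated with $\tilde U^\rho$ satisfy $\tilde W_1(0)=W_1(0)$.

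Suppose first that $\tilde W_2(0)=W_2(0)$. Then $U=\tilde U^\rho$ by Gronwall's lemma. For $n_j<1$ we use here that $|a_+^{n_j}-b_+^{n_j}|\le|a|^{n_j-1}|a-b|$, and that $|W_j|^{n_j-1}$ is locally integrable because $W_j'<0$. Thus $\rho\ne1$, and \eqref{Pprop} holds for any $i$ with $\theta_i\lambda_i>0$. Such an index exists by the first part of the lemma.

Suppose next that $W_2(0)>\tilde W_2(0)$; the opposite case is symmetric. While $W_2>\tilde W_2$, the difference $\tilde W_1-W_1$ increases strictly. It is therefore positive, which in turn makes $W_2-\tilde W_2$ increase strictly. So both differences are positive and increasing on $(0,\infty)$, and
\[
\lambda_1>\rho^{\sigma+\theta_1}\tilde\lambda_1,\quad \sM_1[U]<\rho^{-\theta_1}\sM_1[\tilde U],\quad
\lambda_2<\rho^{\sigma+\theta_2}\tilde\lambda_2,\quad \sM_2[U]>\rho^{-\theta_2}\sM_2[\tilde U].
\]
Take $i=1$ if $\rho\ge1$, and $i=2$ otherwise.
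\end{proof}

\begin{lemma}\label{ground}
The function $I$ is continuous and concave, and $\ell$ is positive and non-increasing. Every radial steady state $U$ with multiplier $\lambda$ satisfies
\[
\cH[U]=\tfrac d2I(\lambda),\qquad \cF[U]=I(\lambda)-\lambda\cdot\sM[U]=\ell(\sM[U]).
\]
If $M_2>M_c$, there is exactly one ground state for $M$, and its energy is $\ell(M)$.
\end{lemma}
\begin{proof}
\emph{Step 1.} The function $I^{2/(d+2)}$ is an infimum of non-decreasing affine functions, so it is continuous on $[0,\infty)^2$. By \eqref{hom}, $I(t,0)=I(1,0)t^{\sigma/(\sigma+\theta_1)}$. Hence $I(\lambda)-\lambda\cdot M>0$ for $\lambda=(t,0)$ with $t>0$ small, and $\ell>0$. Monotonicity of $\ell$ is clear.

The quotient in \eqref{defI} is invariant under dilations of $x$. Call $h$ \emph{optimal for $\lambda$} if it is radially non-increasing, $\cH[h]=\frac d2I(\lambda)$ and $\cJ_\lambda[h]=\frac{d+2}2I(\lambda)$. For $\lambda\neq0$ the first variation shows that such an $h$ solves \eqref{steady}. For $\lambda\in(0,\infty)^2$, an optimal pair $U_\lambda$ exists by the Riesz rearrangement inequality and radial compactness. It is unique by \eqref{Pprop}.

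Let $U^k$ be optimal for $\lambda^k\to\lambda\ne0$, with bounded masses. By radial compactness and Fatou's lemma, a subsequence converges a.e. to a pair that is optimal for $\lambda$. Equality holds in Fatou's lemma, so $\cE$ converges, and so does $\sM_i$ whenever $\lambda_i>0$. In particular $\sM[U_\lambda]$ is continuous in the open quadrant. Using $U_\lambda$ and $U_{\lambda'}$ as competitors for each other, we find that $I$ is $C^1$ there, with $\nabla I(\lambda)=\sM[U_\lambda]$.

\emph{Step 2.} Fix $M$ and $\Lambda>0$, and maximize $I(\lambda)-\lambda\cdot M$ over $[\epsilon,\Lambda]^2$. At a maximizer, $\sM_i[U_\lambda]\le M_i$ if $\lambda_i<\Lambda$, and $\sM_i[U_\lambda]\ge M_i$ if $\lambda_i>\epsilon$. The masses stay bounded as $\epsilon\to0$, since $\lambda_i\sM_i\le\cJ_\lambda$. By Step 1 we obtain a maximizer $\lambda\ne0$ over $[0,\Lambda]^2$ and a pair $U$, optimal for $\lambda$, with
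\begin{equation}\label{KKT}
\sM_i[U]\le M_i\ \text{ if }\lambda_i<\Lambda,\qquad \sM_i[U]\ge M_i\ \text{ if }\lambda_i>0 .
\end{equation}

Given a radial steady state $\tilde U$, apply this with $M=\sM[\tilde U]$ and any $\Lambda>\max\tilde\lambda_i$. Then \eqref{KKT} excludes \eqref{Pprop}, so $U=\tilde U$. Hence $\tilde U$ is optimal for $\tilde\lambda$, and $\tilde\lambda$ maximizes $I(\lambda)-\lambda\cdot\sM[\tilde U]$ over the whole quadrant. This proves the stated identities. It also gives a supporting plane for $I$ at each interior point, so $I$ is concave.

\emph{Step 3.} By \eqref{hom} and monotonicity, for every $t>0$,
\[
I(\lambda)\le I(t,1)\max\big\{(\lambda_1/t)^{\sigma/(\sigma+\theta_1)},\lambda_2^{\sigma/(\sigma+\theta_2)}\big\}.
\]
Let $M_2>M_c$. If $\theta_2=0$, choose $t$ with $I(t,1)<M_2$. In either case $I(\lambda)-\lambda\cdot M\to-\infty$ as $|\lambda|\to\infty$. For large $\Lambda$, \eqref{KKT} therefore says that $U$ is a ground state, and its energy is $\ell(M)$. Two different ground states for $M$ would violate \eqref{Pprop}.
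\end{proof}

\begin{lemma}\label{sharp}
Let $M_2>M_c$ and let $U$ be the ground state for $M$. Arbitrarily close to $U$ in $L^{m_1}\times L^{m_2}$ there are data \eqref{data} with $\cF<\ell(M)$ and either sign of $\cH-\cH[U]$.
\end{lemma}
\begin{proof}
For $\rho\ne1$ close to $1$, let $U'$ be the ground state for $\rho^{-d}M$, with multiplier $\lambda'$, and put $h=U'(\cdot/\rho)\in\Gamma_M$. Then
\[
\cF[h]=\big(\tfrac{d+2}2\rho^d-\tfrac d2\rho^{d+2}\big)I(\lambda')-\lambda'\cdot M<I(\lambda')-\lambda'\cdot M\le\ell(M).
\]
Adding the two maximality inequalities for $\lambda$ and $\lambda'$ gives $(\rho-1)(\lambda'-\lambda)\cdot M\ge0$, and then $(\rho-1)(I(\lambda')-I(\lambda))\ge0$. So $\cH[h]-\cH[U]$ has the sign of $\rho-1$. By Step 1 above and uniqueness, $h\to U$ as $\rho\to1$. The strict inequalities persist when we smooth $h$ and add the missing mass with low density.
\end{proof}

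\begin{remark}\label{compare}
The levels in \cite{CL2} have the form $\ell_\alpha=\max_{E>0}(E-C_\alpha M_1^{\alpha_1}M_2^{\alpha_2}E^\gamma)$, with $C_\alpha$ admissible in \eqref{HLS}. Write the maximum point as $\gamma H$, so that $\ell_\alpha=(\gamma-1)H$, and put $\lambda_i=\alpha_iH/M_i$. If $\cH[h]=H$, then \eqref{HLS} and the weighted arithmetic-geometric mean inequality give $\cJ_\lambda[h]\ge(1+2/d)H$. Hence $I(\lambda)\ge2H/d$, and $\ell(M)\ge(2/d-\alpha_1-\alpha_2)H=\ell_\alpha$.
\end{remark}

\section{A sufficient condition for global existence}\label{s3}
Call a pair $u\in\Gamma$ \emph{regular} if it is bounded, has finite second moment, and $u_i^{m_i-1/2}\in H^1$. For such a pair, $u_i\nabla\mu_i$ means $\nabla u_i^{m_i}-u_i\nabla v_j$. We put
\[
\cD=\sum_i\int u_i|\nabla\mu_i|^2,\qquad \cS=\int|x|^2(u_1+u_2).
\]
Integration by parts gives $\cP=-\sum_i\int u_i\,x\cdot\nabla\mu_i$, so $\cP^2\le\cS\cD$.

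\begin{lemma}\label{identities}
A free energy solution conserves $\sM$ and is regular for a.e. $t$. The functions $\cF$ and $\cS$ are locally absolutely continuous in $t$, with $\cF'=-\cD$ and $\cS'=2\cP$. For every $1$-Lipschitz function $\phi\ge0$,
\begin{equation}\label{moment}
\Big|\frac d{dt}\Big(\int\phi^2(u_1+u_2)\Big)^{1/2}\Big|\le\cD^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
Locally in time, the flux $u_i\nabla\mu_i$ belongs to $L^2_t(L^1_x\cap L^2_x)$ and $\cD$ is integrable. The function $m_i'(u_i^{m_i-1}-\epsilon)_+$ lies in $L^2_tH^1_x$. Testing with it, by the usual chain rule \cite{AL}, and letting $\epsilon\to0$ gives the derivative of $\cE$. The functional $\cH$ is the $\dot H^{-1}$ product of $u_1$ and $u_2$, and $\partial_tu_i\in L^2_t\dot H^{-1}_x$. This gives the derivative of $\cH$, and $\cF'=-\cD$ follows. The other claims are obtained by testing with truncations of $1$, $\phi^2$ and $|x|^2$.
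\end{proof}

The next lemma is proved for approximate solutions in \cite{CL1,CL2}. We include a short proof, which gives a bound uniform in time.

\begin{lemma}\label{cont}
If $\cE[u(t)]$ is bounded on $[0,T_{\max})$, then $u$ is global and uniformly bounded.
\end{lemma}
\begin{proof}
Let $z_i=u_i^{m_i}$, which is bounded in $L^1$. For large $L$ put $l_i=m_i(L-1)+1$. Testing with $u_i^{l_i-1}$ gives
\[
\frac d{dt}\sum_i\int u_i^{l_i}+c\sum_i\|\nabla z_i^{L/2}\|_2^2\le C\sum_i\int u_i^{l_i}u_j\le C\sum_i\int z_i^{L-1+s}.
\]
By the Gagliardo--Nirenberg inequality, $\int z_i^{L+2/d}\le C\|z_i\|_1^{2/d}\|\nabla z_i^{L/2}\|_2^2$. The exponents $L-1+s$ and $l_i/m_i$ lie in $(1,L+2/d)$. So $y=\sum\int u_i^{l_i}$ satisfies $y'+y\le C$. Hence all finite Lebesgue norms of $u_i$ are bounded uniformly in time, and so is $\|\nabla v_j\|_\infty$. The equation for $u_i$ now has a bounded drift and is non-degenerate where $u_i>1$. The Moser--Alikakos iteration \cite{Al} for $(u_i-1)_+$ bounds $\|u_i\|_\infty$.
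\end{proof}

\section{Global existence}\label{s4}
Since $\cH[u(t)]$ is continuous and $\cF[u(t)]$ is non-increasing, \eqref{barrier} gives the following.

\begin{lemma}\label{well}
If $\cF[u(t_0)]<I(\lambda)-\lambda\cdot M$, then $\cH[u(t)]-\frac d2I(\lambda)$ does not vanish for $t\ge t_0$.
\end{lemma}

\begin{proof}[Proof of global existence in Theorem \ref{thmA} when $\cF(u^0)<\ell(M)$]
In case (i), apply Lemma \ref{well} with the multiplier of $U$. Then $\cH$ is bounded, hence so is $\cE=\cF+\cH$, and Lemma \ref{cont} applies.

Now let $M_2\le M_c$, so $p_2=1$. Taking $\lambda=(0,\lambda_2)$ shows that $\ell(M)=\infty$ if $M_2<M_c$. Choose $\lambda$ with $I(\lambda)-\lambda\cdot M>\cF[u^0]$. The function $\lambda_2\mapsto I(\lambda)-M_c\lambda_2$ is concave and non-negative, hence non-decreasing. So we may increase $\lambda_2$ until also $\frac d2I(\lambda)>\cH[u^0]$, and conclude as before.
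\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB} (i)]
If $\Sigma(M)<1$, then $(1-\Sigma(M))\cE\le\cF[u^0]$, as in \cite{CL2}, and Lemma \ref{cont} applies. For $\Sigma(M)=1$ we follow the strategy of \cite{BCL}. Now $\cF\ge0$ on $\Gamma_M$.

We claim that $\sM[h^k]\to M$ whenever $h^k\in\Gamma_M$ and $\cH[h^k]/\cE[h^k]\to1$. Otherwise, rearrangement, mass-preserving dilation and radial compactness give $U\in\Gamma_M$ with $\cH[U]=1\ge\cE[U]$ and, say, $\sM_1[U]<M_1$. This pair minimizes $\cF$ on $\Gamma_M$. Adding mass to $U_1$ shows that $m_1'U_1^{m_1-1}\ge\cK*U_2$. So $U_1\ge c|x|^{-d}$ at infinity, which is impossible.

Suppose $T_{\max}<\infty$. Then $\cE[u(t_k)]\to\infty$ for some $t_k\to T_{\max}$, while $\cF$ stays bounded. Rescale $u(t_k)$ by \eqref{scale} so that $\cE=1$, and apply Lemma \ref{cube} and the claim with $\eta$ arbitrarily small. We find that all but $o(1)$ of the mass of $u(t_k)$ lies in a ball of radius $o(1)$.

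Since $\int_0^{T_{\max}}\cD^{1/2}dt<\infty$, inequality \eqref{moment} with $\phi=(|x|-R)_+$ shows that the second moments are uniformly integrable up to $T_{\max}$. Hence, along a subsequence, $\int|x-x_*|^2(u_1+u_2)(t_k)\to0$ for some $x_*$. But this quantity is positive at $t=0$ and has derivative $2\cP=2(d-2)\cF\ge0$, a contradiction.
\end{proof}

\section{Sequences with small dissipation}\label{s5}
Let $\Theta_i(z)=m_i\int_0^zy^{m_i-1}e^{-y}dy$, a bounded and strictly increasing function. In this section $u^k$ are regular pairs and $0\le\kappa_k\to\kappa$.

\begin{lemma}\label{limit}
Suppose that $u_j^k$ has bounded mass and converges vaguely to $\nu_j$, that $u_i^k$ is bounded in $L^1_{loc}$, and that $\int u_i^k|\nabla\mu_i^k+\kappa_kx|\to0$. Then, along a subsequence, $v_j^k\to V_j:=\cK*\nu_j$ and $u_i^k\to U_i$ a.e., and
\begin{equation}\label{renorm}
\Theta_i(U_i)\in W^{1,1}_{loc},\qquad \nabla\Theta_i(U_i)=U_ie^{-U_i}(\nabla V_j-\kappa x).
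\end{equation}
\end{lemma}
\begin{proof}
We have $v_j^k\to V_j$ in $W^{1,1}_{loc}$, and $\nabla\Theta_i(u_i^k)=u_i^ke^{-u_i^k}(\nabla v_j^k-\kappa_kx)+o(1)$ in $L^1$. By Rellich's theorem a subsequence of $\Theta_i(u_i^k)$ converges a.e. Hence so does $u_i^k$, with a finite limit by Fatou's lemma. We can now pass to the limit in the identity.
\end{proof}

\begin{lemma}\label{symmetry}
Suppose that the masses of $u^k$ are bounded and that
\begin{equation}\label{almost}
\sum_i\int u_i^k|\nabla\mu_i^k+\kappa_kx|\to0,\qquad u_i^k\to\nu_i\ne0\ \text{ vaguely}\quad(i=1,2).
\end{equation}
Then there is a point $x_0$, equal to $0$ if $\kappa>0$, such that in coordinates centred at $x_0$
\[
\nu_i=a_i\delta_0+U_i\,dx,\qquad a_i\ge0,\quad U_i\text{ radially non-increasing}\quad(i=1,2).
\]
If, for some $i$, the sequence $u_i^k$ is locally equi-integrable away from $x_0$, then $U_i$ is the limit in Lemma \ref{limit}. In that case either $U_i=0$ or, for some $\lambda_i\in\R$,
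\begin{equation}\label{profile}
m_i'U_i^{m_i-1}=(V_j-\kappa|x|^2/2-\lambda_i)_+ .
\end{equation}
\end{lemma}
\begin{proof}
Fix a unit vector $e$ and omit $k$. On a.e. line parallel to $e$, the function $u_i$ is continuous and vanishes at infinity. So its superlevel sets on that line are unions of bounded open segments $A$, and $u_i$ takes the same positive value at both ends of each $A$. Let $\mathsf u_A$ be the uniform probability measure on $A$, and let $c(A)$ be the $e$-coordinate of its midpoint. The layer cake formula reads
\[
u_i\,dx=\int\mathsf u_A\,d\tau_i(A),
\]
where $\tau_i$ is a measure of total mass $\|u_i\|_1$ on segments parallel to $e$.

Define $g_i\,dx=\int\tanh c(A)\,\mathsf u_A\,d\tau_i(A)$. Then $|g_i|\le u_i$. Also $\int g_i\,\partial_eu_i^{m_i-1}=0$, since the derivative integrates to zero on each segment. Writing $c=c(A)$ and $c'=c(A')$, we obtain
\begin{multline*}
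\sum_i\int g_i\,e\cdot(\nabla\mu_i+\kappa x)=\kappa\sum_i\int c\tanh c\,d\tau_i\\
+\iint(\tanh c-\tanh c')\,\Xi(A,A')\,d\tau_1(A)\,d\tau_2(A'),
\end{multline*}
where
\[
\Xi(A,A')=\frac1\omega\iint\frac{(x-y)\cdot e}{|x-y|^d}\,d\mathsf u_A(x)\,d\mathsf u_{A'}(y).
\]
The variable $t=(x-y)\cdot e$ has density $f(t-c+c')$, with $f$ even and non-increasing in $|t|$. Let $R=R(A,A')$ be the largest distance between points of $A$ and $A'$, and let $b$ be the distance between their lines. For $c\ge c'$,
\[
\omega\,\Xi=\int_0^\infty\frac{t\,\big(f(t-c+c')-f(t+c-c')\big)}{(t^2+b^2)^{d/2}}\,dt\ge\frac{c-c'}{R^d},
\]
because the numerator is non-negative and has integral $c-c'$. The case $c<c'$ is symmetric. Thus \eqref{almost} implies
\[
\kappa_k\sum_i\int c\tanh c\,d\tau_i^k+\iint\frac{(\tanh c-\tanh c')(c-c')}{(1+R)^d}\,d\tau_1^k\,d\tau_2^k\to0 .
\]

Parametrize segments by midpoint and length, allowing length zero, and pass to vague limits $\tau_i$. For $\varphi\in C_c(\R^d)$, the map $A\mapsto\int\varphi\,d\mathsf u_A$ is continuous and vanishes at infinity. Hence $\nu_i=\int\mathsf u_A\,d\tau_i$, and in particular $\tau_i\ne0$. By lower semicontinuity, $c=c'$ holds $\tau_1\otimes\tau_2$-a.e. So all segments in both limits have the same midpoint coordinate $c_0(e)$, and $c_0(e)=0$ if $\kappa>0$.

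The convolution of $\nu_i$ with a Gaussian is therefore symmetric about the hyperplane $\{x\cdot e=c_0(e)\}$ and strictly decreasing away from it, for every $e$. A maximum point $x_0$ of this convolution lies on all these hyperplanes. So the convolution is radially decreasing about $x_0$, and $x_0$ depends neither on $i$ nor on the Gaussian. Letting the variance tend to zero gives the form of $\nu_i$.

Equi-integrability identifies $U_i$ with the a.e. limit. By \eqref{renorm}, $U_i$ is then continuous for $x\ne0$, and $m_i'U_i^{m_i-1}-V_j+\kappa|x|^2/2$ is constant on the punctured ball where $U_i>0$. Since $V_j-\kappa|x|^2/2$ is radially decreasing, \eqref{profile} follows.
\end{proof}

The next estimate will replace \eqref{restr}.

\begin{lemma}\label{positive}
Let $u\in\Gamma_M$ be regular, and put $b_i=\frac d{2(d+n_i)}\in(0,\frac12)$. Then $\int(\mu_i)_+^{m_i'}\le C\cD^{b_i}$. If $m_i>m^*$, then also $\int u_i(\mu_i)_+\le C\cD^{b_i}$. The constant depends only on $d$, $m_i$ and $M$.
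\end{lemma}
\begin{proof}
Write $u,\mu,v,n$ for $u_i,\mu_i,v_j,n_i$, and note that $m_i'=n+1$. Where $\mu>0$, the density $u$ is comparable to $v^n+\mu^n$. So $\int\mu_+^n\le C$, and $\Omega=\{\mu>t\}$ has measure at most $Ct^{-n}$ for $t>0$. The Sobolev inequality in $W^{1,1}$, applied to $(\mu_+^{n+1}-t^{n+1})_+$, gives
\[
\int\mu_+^{n+1}\le t\int\mu_+^n+C|\Omega|^{1/d}\int u|\nabla\mu|\le C\big(t+t^{-n/d}\cD^{1/2}\big).
\]
Optimizing in $t$ proves the first claim.

Let $m_i>m^*$, that is, $n<d/(d-2)$. Then the mean of $v^n$ over any ball centred at $y$ is at most $Cv(y)^n$. Indeed, this is elementary for translates of $\cK$, and it extends to $v$ by Minkowski's inequality if $n\ge1$, and then by H\"older's inequality if $n<1$.

Put $f=(\mu-t)_+$ and choose $\rho$ with $|B_\rho|=2|\Omega|$. Since $f$ vanishes on at least half of every ball of radius $\rho$, \cite[Lemma 7.16]{GT} gives
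\[
f(x)\le C\int_{B_\rho(x)}|x-y|^{1-d}|\nabla f(y)|\,dy\quad\text{for a.e. }x.
\]
Multiply by $v(x)^n$, integrate, and use the bound on the means. This yields
\[
\int v^nf\le C\rho\int v^n|\nabla f|\le Ct^{-n/d}\cD^{1/2}.
\]
Finally, $\int u\mu_+\le tM_i+C\int v^nf+C\int\mu_+^{n+1}$, and we optimize as before.
\end{proof}

\section{Finite time blow-up}\label{s6}
\subsection{Away from the intersection point}
Assume $(m_1,m_2)\ne(m^*,m^*)$. We first show that regular pairs in $\Gamma_M$ satisfy
\begin{equation}\label{virial}
\cP\le C_1\cF-c_1\cH+C(\cD^{b_1}+\cD^{b_2}),
\end{equation}
with $C_1>0$, where $c_1>0$ if $p_2>1$ and $c_1=0$ if $p_2=1$.

If $p_2=1$, then $\theta_2=0$ and $m_1>m^*$, so \eqref{virial} follows from \eqref{alg} and Lemma \ref{positive}. If $p_2>1$, subtract a small multiple $\eta$ of the second identity in \eqref{alg} from the first:
\[
(1-\eta)\cP=\sigma\cF-\eta(d+2-ds)\cH-\sum_i(\theta_i-\eta d/m_i')\cN_i .
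\]
The coefficients $\theta_i-\eta d/m_i'$ are positive. By Young's inequality and Lemma \ref{positive}, $-\cN_i\le\epsilon(\cF+\cH)+C_\epsilon\cD^{b_i}$. Taking $\epsilon$ small proves \eqref{virial}.

\begin{lemma}\label{times}
If $u$ is global, then $\cF[u(t)]\ge0$ for all $t$. Moreover, there are $t_k\to\infty$ such that $u(t_k)$ is regular, $\cD[u(t_k)]\to0$ and $\cP[u(t_k)]\to0$.
\end{lemma}
\begin{proof}
Suppose $y=-\cF[u(t)]$ is positive at some time. From then on $y$ is non-decreasing with $y'=\cD$. By \eqref{virial} and Young's inequality,
\[
\cS'\le-C_1y+C\sum_iy'\,y^{-(1-b_i)/b_i}.
\]
Since $(1-b_i)/b_i>1$, the last sum has a finite integral in time. So $\cS$ becomes negative, which is absurd.

Hence $\cF\ge0$ and $\int_0^\infty\cD\,dt<\infty$. By \eqref{moment}, $\cS\le C(1+t)$. Choose $t_k\to\infty$ with $t_k\cD[u(t_k)]\to0$, and use $\cP^2\le\cS\cD$.
\end{proof}

\begin{lemma}\label{gap}
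Let $u^k\in\Gamma_M$ be regular, with $\cD\to0$, $\cP\to0$, $\cF$ bounded and $\inf_k\cH>0$. Suppose that $M_2>M_c$ or that $\cH$ is bounded. Then $\liminf\cF[u^k]\ge\ell(M)$.
\end{lemma}
\begin{proof}
We pass to subsequences freely.

\emph{Case 1: $\cH$ is bounded.} Then $\cE$ is bounded. By Lemma \ref{cube}, after translations both components have non-zero weak limits. By Lemma \ref{symmetry} with $\kappa_k=0$, the limit is a radial steady state $U\in\Gamma_M$, up to a translation. Lemma \ref{positive} and H\"older's inequality give $\int u_i^k(\mu_i^k)_+\to0$. So Fatou's lemma yields $\liminf\cN_i[u^k]\ge\lambda_i\sM_i[U]=\cN_i[U]$. By \eqref{alg} and Lemma \ref{ground},
\[
\liminf\cF[u^k]\ge\cF[U]=\ell(\sM[U])\ge\ell(M).
\]

\emph{Case 2: $\cH\to\infty$.} By \eqref{virial}, $p_2=1$. Thus $\sigma\cF=\theta_1\cN_1+o(1)$, and by Lemma \ref{positive} the integrals $\int u_1^k|\mu_1^k|$ are bounded.

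Fix $a\in(0,M_c)$. Rescale by \eqref{scale} so that $\cH=1$; then $\cE\to1$ and $\sM_2$ is unchanged. Apply Lemma \ref{cube} with small $\eta$, and then \eqref{line} to the restriction to the cube. Scaling back and translating, we find $\epsilon_k\to0$ and $c>0$ with
\[
\int_{B_{\epsilon_k}}u_2^k\ge a,\qquad \int_{B_{\epsilon_k}}u_1^k\ge c\,\epsilon_k^{\theta_1}.
\]

We claim that $\int_{B_1}u_1^k$ does not tend to zero. Otherwise, for any $c'\in(0,c)$ there are radii $\rho_k\ge\epsilon_k$, $\rho_k\to0$, with $\int_{B_{\rho_k}}u_1^k=c'\rho_k^{\theta_1}$. Consider the pairs $w^k=(u^k)^{\rho_k}$. They satisfy $\int_{B_1}w_1^k=c'$ and $\int_{B_1}w_2^k\ge a$. For these pairs the quantities
\[
\int w_1|\nabla\mu_1|,\qquad \int w_1|\mu_1|,\qquad \int(\mu_1)_+^{m_1'}
\]
tend to zero, because the scaling multiplies them by $\rho_k^{\sigma+1}$, $\rho_k^\sigma$ and $\rho_k^\sigma$. Moreover $w_1\le C(v_2^{n_1}+(\mu_1)_+^{n_1})$, and $v_2$ is bounded in $L^l_{loc}$ for $l<d/(d-2)$. So $w_1^k$ is locally equi-integrable.

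The limit from Lemma \ref{limit} therefore satisfies $\int_{B_1}U_1=c'$. At a.e. point, either $U_1=0$ or $m_1'U_1^{m_1-1}=V_2$. On $B_1$ we have $V_2\ge c(d)a$, and the Sobolev function $\Theta_1(U_1)$ cannot omit an interval of values between two that it takes. Hence the second alternative holds throughout $B_1$. This gives $c'\ge c(d,m_1)a^{n_1}$, which is false for small $c'$. The claim follows.

The sequence $u_1^k$ itself is locally equi-integrable, for the same reason. Its limit $U_1$ is non-zero, and $\nu_2(\{0\})\ge a$. Lemma \ref{symmetry} applies, necessarily with $x_0=0$, and gives
\[
m_1'U_1^{m_1-1}=(V_2-\lambda_1)_+\ge(a\cK-\lambda_1)_+ .
\]
Integrability forces $\lambda_1>0$. By scaling,
\[
\Upsilon(a,t):=\int\big((a\cK-t)_+/m_1'\big)^{n_1}=C_0\,a^{d/(d-2)}t^{-\chi},\qquad \chi=\frac d{d-2}-n_1 .
\]
Here $0<\chi<1$, because $m^*<m_1<d/2$. Define $t(a)$ by $\Upsilon(a,t(a))=M_1$. Since $\Upsilon(a,\lambda_1)\le\|U_1\|_1\le M_1$, we have $\lambda_1\ge t(a)$. As $t\Upsilon(a,t)$ increases with $t$, Fatou's lemma gives
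\[
\liminf\cN_1[u^k]\ge\lambda_1\|U_1\|_1\ge\lambda_1\Upsilon(a,\lambda_1)\ge t(a)M_1 .
\]
Letting $a\uparrow M_c$, we obtain $\sigma\liminf\cF[u^k]\ge\theta_1t(M_c)M_1$.

It remains to compare this with $\ell(M)$. For $M_c<b\le M_2$, let $\tilde U$ be the ground state for $(M_1,b)$. Since $\tilde\lambda_1>0$, its first mass is $M_1$. Newton's theorem gives $\cK*\tilde U_2\le b\cK$. Hence $M_1\le\Upsilon(b,\tilde\lambda_1)$, that is, $\tilde\lambda_1\le t(b)$. So
\[
\sigma\ell(M)\le\sigma\ell(M_1,b)=\theta_1\tilde\lambda_1M_1\le\theta_1t(b)M_1 ,
\]
and we let $b\downarrow M_c$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thmA}]
The statements about $U$ are contained in Lemmas \ref{ground} and \ref{sharp}.

We first reduce to $\cF[u^0]<\ell(M)$. Suppose $\cF[u^0]=\cF[U]$ and $\cH[u^0]\ne\cH[U]$. If $\cF$ were constant on an initial time interval, $u^0$ would be regular with $\cD[u^0]=0$. Lemma \ref{symmetry}, applied to a constant sequence, would make it a translate of a radial steady state of masses $M$, hence of $U$. This is excluded. So $\cF$ decreases at once, and we may start from a small positive time.

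In case (ii), Lemma \ref{well} gives $\cH[u(t)]>\cH[U]$ for all $t$. If $u$ were global, Lemmas \ref{times} and \ref{gap} would contradict $\cF[u^0]<\ell(M)$.

In the remaining cases, $u$ is global and bounded by Section \ref{s4}. The same two lemmas give $\cH[u(t_k)]\to0$. Since $\cP[u(t_k)]\to0$, also $\cF[u(t_k)]\to0$. Apply Lemma \ref{well} with $\lambda=(\epsilon,0)$, where $\epsilon$ is so small that $I(\lambda)>\lambda\cdot M$. It gives $\limsup_{t\to\infty}\cH\le\frac d2I(\epsilon,0)$. Letting $\epsilon\to0$, we get $\cH\to0$, hence $\cE\to0$. By interpolation, $u$ spreads.
\end{proof}

\subsection{At the intersection point}
Now $m_1=m_2=m=m^*$, so that $\sigma=d-2$, $\cP=(d-2)\cF$, and \eqref{scale} preserves both masses. We need a local estimate for regions of small mass. For a regular $u\in\Gamma_M$ and $\zeta\in C_c^\infty$ with $0\le\zeta\le1$, put
\begin{gather*}
\fm=\sum_i\int_{\operatorname{supp}\zeta}u_i,\qquad \fe=\sum_i\int_{\operatorname{supp}\zeta}u_i|\nabla\mu_i|,\qquad Y=\sum_i\|\zeta^{2d}u_i^m\|_{d/(d-1)},\\
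X=\sum_i\int\zeta^{2d-1}u_i^m+\iint\frac{(\zeta^du_1)(x)\,(\zeta^du_2)(y)}{|x-y|^{d-1}}\,dx\,dy .
\end{gather*}

\begin{lemma}\label{eps}
There are $C,\eta_0>0$, depending only on $d,\zeta,M$, such that
\begin{equation}\label{near}
\int\zeta^{2d}u_i\,|\nabla\cK|*g\le C(X+\fm\|g\|_1)\qquad\text{for }0\le g\le u_j,
\end{equation}
and, if $\fm\le\eta_0$,
\[
Y\le C(\fm+\fe),\qquad X\le C\fm^\beta(\fm+\fe),\qquad \beta=\frac{d-2}{d(d-1)} .
\]
\end{lemma}
\begin{proof}
Inequality \eqref{near} follows from $\zeta(x)^d\le C\zeta(y)^d+C\min\{1,|x-y|^d\}$. Since $\nabla u_i^m=u_i\nabla\mu_i+u_i\nabla v_j$, the Sobolev inequality and \eqref{near} give $Y\le C(\fe+X+\fm)$.

Note that $md/(d-1)=2$. By H\"older's inequality,
\[
\|\zeta^du_i\|_{2d/(d+1)}\le\fm^{1/d}Y^{1/2},\qquad \int\zeta^{2d-1}u_i^m\le\fm^{2/d}Y^{(d-2)/(d-1)} .
\]
The Hardy--Littlewood--Sobolev and Young inequalities then give $X\le C\fm^\beta(\fm+Y)$ for $\fm\le1$. For small $\fm$ the term in $Y$ can be absorbed.
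\end{proof}

\begin{lemma}\label{rigidity}
Let $u^k\in\Gamma_M$ satisfy \eqref{almost}, and suppose $\Sigma(\nu_1(\R^d),\nu_2(\R^d))>1$. Then $\nu_1$ and $\nu_2$ are point masses at the same point.
\end{lemma}
\begin{proof}
Apply Lemma \ref{symmetry}. Small balls around any point other than $x_0$ have small mass. By Lemma \ref{eps}, rescaled, $u^k$ is bounded in $L^2_{loc}(\R^d\setminus\{x_0\})$. So \eqref{profile} holds for each non-zero $U_i$.

If $a_j>0$, then \eqref{profile} would give $U_i\ge c|x|^{-d}$ near the origin, so $U_i=0$. Then $a_i>0$, and likewise $U_j=0$. It remains to exclude $a_1=a_2=0$.

In that case let $\mathsf m_i(r)=\int_{B_r}U_i$. From \eqref{profile} and $\kappa\ge0$,
\begin{equation}\label{hydro}
U_i^m(r)\ge\int_r^\infty\frac{U_i(y)\,\mathsf m_j(y)}{\omega\,y^{d-1}}\,dy .
\end{equation}
Let $h\in\Gamma$ be radially non-increasing with the same masses as $U$. On the support of $U_i$ define $T_i$ by $\int_{B_{T_i(r)}}h_i=\mathsf m_i(r)$, and let $\varphi_i=(T_i^d)'/(r^d)'$ be the Jacobian. Then $\int h_i^m=\int U_i^m\varphi_i^{1-m}$. Jensen's inequality gives
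\[
\int_{B_y}\varphi_i^{1-m}\ge|B_y|\,(y/T_i(y))^{d-2}.
\]
Inserting \eqref{hydro} and using Tonelli's theorem, we get
\[
\cE[h]\ge\frac1{(d-2)\omega}\sum_i\int T_i^{2-d}\,\mathsf m_j\,d\mathsf m_i .
\]
On the other hand, by Newton's theorem,
\[
\cH[h]=\frac1{(d-2)\omega}\iint\max\{T_1(r),T_2(y)\}^{2-d}\,d\mathsf m_1(r)\,d\mathsf m_2(y).
\]
Bound the maximum from below by $T_1(r)$ where $r>y$, and by $T_2(y)$ elsewhere. This gives $\cH[h]\le\cE[h]$. By the Riesz rearrangement inequality, $\Sigma(\sM[U])\le1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB} (ii)]
Suppose $\Sigma(M)>1$ and $T_{\max}=\infty$. Write $|M|=M_1+M_2$.

\emph{Step 1: a sequence concentrating at one point.} Since $\cS'=2(d-2)\cF$ and $\cF$ is non-increasing, $\cF\ge0$ for all $t$. The scale invariant quantity $G=\cS^{(d-2)/2}\cF\ge0$ satisfies
\[
G'=-\cS^{(d-2)/2}\Big(\cD-\frac{\cP^2}{\cS}\Big),\qquad \cD-\frac{\cP^2}\cS=\sum_i\int u_i\Big|\nabla\mu_i+\frac\cP\cS x\Big|^2 .
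\]
So $G$ is non-increasing, and $(\cS^{d/2})'=d(d-2)G$ is bounded. Hence
\[
\int_0^\infty\cS^{-d/2}dt=\infty,\qquad \int_0^\infty\cS^{(d-2)/2}(\cD-\cP^2/\cS)\,dt\le G(0).
\]
It follows that $\cS^{d-1}(\cD-\cP^2/\cS)\to0$ along a sequence of times $t_k$ at which $u$ is regular.

Let $u^k$ be $u(t_k)$ rescaled by \eqref{scale} to second moment $1$. A subsequence satisfies \eqref{almost} with $\kappa_k=(d-2)G(t_k)$, and no mass is lost in the limit. By Lemma \ref{rigidity}, all the mass concentrates at one point. So there are balls of radii $r_k\to0$ carrying mass $|M|-o(1)$. Also
\[
\sum_i\int u_i^k|\nabla\mu_i^k|\le C .
\]
Rescaling by a factor $\rho$ multiplies the last quantity by $\rho^{d-1}$. So at any scales $\rho\le r_k$ and around any centres, the first condition in \eqref{almost} holds with $\kappa_k=0$.

\emph{Step 2: some mass is spread over many scales.} Fix $0<\delta\le\frac12\min M_i$ so small that $\Sigma(M_1-\delta,M_2-\delta)>1$. Choose $\rho_k\le r_k$ such that
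\[
\max_x\int_{B_{\rho_k}(x)}(u_1^k+u_2^k)=|M|-\delta ,
\]
and translate so that the maximum is attained at $x=0$. Then $B_{3r_k}$ carries mass $|M|-o(1)$.

Rescale by any factors in $[\rho_k,r_k]$. Every vague limit satisfies $\nu_i(\bar B_1)\ge M_i-\delta$. By Lemma \ref{rigidity}, it consists of point masses at a single point of $\bar B_1$. This has two consequences.

First, at the scale $\rho_k$ the point mass is at most $|M|-\delta$, by the choice of $\rho_k$. So $B_{4\rho_k}$ carries mass $|M|-\delta+o(1)$, and
\begin{equation}\label{neck}
\int_{4\rho_k\le|x|\le3r_k}(u_1^k+u_2^k)\to\delta .
\end{equation}
Second, the masses of the annuli $\{\rho/2\le|x|\le4\rho\}$ tend to zero uniformly for $\rho\in[4\rho_k,3r_k]$. Otherwise, rescaling by $\rho/4$ along offending radii would leave mass outside $\bar B_1$ in the limit.

\emph{Step 3: this mass cannot be in equilibrium.} Fix $\zeta$ supported in $\{1/2<|x|<4\}$ and equal to $1$ on $\{1\le|x|\le2\}$. Let $\rho=2^l\rho_k\le3r_k$ with $l\ge2$, and rescale $u^k$ by $\rho$. Denote the result by $u$, and the quantities in Lemma \ref{eps} by $\fm_l,\fe_l,X_l$. Testing $u_i\nabla\mu_i=\nabla u_i^m-u_i\nabla v_j$ with $\zeta^{2d}x$ gives
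\[
-\int\zeta^{2d}u_i\,x\cdot\nabla v_j\le C(\fe_l+X_l).
\]
The part of $u_j$ in $B_{1/4}$ has mass at least $M_j/2$. For $|y|\le1/4$ and $x\in\operatorname{supp}\zeta$ we have $-x\cdot\nabla\cK(x-y)\ge c>0$. The rest of $u_j$ has mass at most $\delta$ and is controlled by \eqref{near}. Therefore
\[
\int_{1\le|x|\le2}(u_1+u_2)\le C(\fe_l+X_l+\delta\fm_l),
\]
with $C$ independent of $\delta$, $k$ and $l$.

Now sum over $l$. The annuli overlap at most three times and lie outside $B_{\rho_k}$ in the original variables. Hence $\sum\fm_l\le3\delta$ and $\sum\fe_l\le Cr_k^{d-1}\to0$. Since $\max_l\fm_l\to0$, Lemma \ref{eps} gives $\sum X_l\to0$. With \eqref{neck} we obtain $\delta\le3C\delta^2$. This is false for small $\delta$, and the proof is complete.
\end{proof}

\end{document}
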